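\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\bm{m}}
\newcommand{\vg}{\bm{g}}
\newcommand{\bfphi}{\bm{\varphi}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\YM}[1]{\langle \mathcal{V}; #1 \rangle}
\newcommand{\YMn}[1]{\langle \mathcal{V}^n; #1 \rangle}
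\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ovt}{\Ov{\vartheta}}
\newcommand{\LM}{Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

\begin{document}

\title{\bf Well-posedness by selection for the Euler system\\ of gas dynamics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl and \LM{} single out one dissipative measure--valued solution of the Euler system by first maximising the entropy and then minimising the mean energy. We give a short proof of their theorems on this selection.
\begin{itemize}
\item Borel dependence on the data, in the strong topology, follows for both steps from one elementary lemma applied in the weak topology. No regularisation of the energy and no convergence theory for convex sets are needed.
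\item A single comparison inequality shows that the energy defect tends to zero, that it is integrable in time, and that absolute entropy maximisers are weak solutions.
\end{itemize}
The same lemma covers the one-step selection. The only result on the Euler system that we quote is the global existence of dissipative solutions.
\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35Q31, 35A02, 28B20

\medskip
\noindent{\bf Keywords:} Euler system, dissipative solution, measurable selection, entropy maximisation, energy defect

\tableofcontents
}

\section{Introduction}

The density $\vr$, the momentum $\vm$ and the energy $E$ of an inviscid gas with pressure $p$, kept in a smooth bounded container $\Omega \subset \R^d$, $d = 1,2,3$, obey
\begin{equation} \label{euler}
\partial_t \vr + \Div \vm = 0, \quad
\partial_t \vm + \Div \Big( \frac{\vm \otimes \vm}{\vr} \Big) + \Grad p = 0, \quad
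\partial_t E + \Div \Big[ (E + p) \frac{\vm}{\vr} \Big] = 0,
\end{equation}
with $\vm \cdot \bm{n}|_{\partial \Omega} = 0$. The Second Law adds the inequality $\partial_t S + \Div (S \vm/\vr) \geq 0$ for the entropy $S$. In several space dimensions these conditions may have infinitely many weak solutions with the same data, see \cite{FKKM}, \cite{KKMM}. One may therefore work with the \emph{dissipative measure--valued} (DMV) solutions of \cite{BF}, \cite{FLMS}, which exist globally, and look for a rule that picks one of them.

\subsection{Two-step selection process}

Breit, Feireisl and Hofmanov\'a \cite{BFH} obtained a measurable semigroup of DMV solutions from infinitely many successive minimisations, by the method of Krylov \cite{Kry} and of Cardona and Kapitanski \cite{CK}. Two steps suffice for the barotropic system \cite{FJL}. For the full system, Feireisl and \LM{} \cite{FL} use the functionals
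\begin{equation} \label{cost}
\cF_S(U) = \int_0^\infty e^{-t} \intO{S} \dt, \qquad
\cF_E(U) = \int_0^\infty e^{-t} \intO{E(U)} \dt, \qquad U = (\vr, \vm, S).
\end{equation}
Let $\cU[z]$ be the set of solutions with data $z = (U_0, \cE_0)$, where $U_0$ is the initial state and $\cE_0$ the total energy. The selection is
\begin{equation} \label{sel}
\cU_S[z] = \argmax_{\cU[z]} \cF_S, \qquad \cU_{ES}(z) = \argmin_{\cU_S[z]} \cF_E .
\end{equation}
The \emph{energy defect} $\cD = \cE_0 - \intO{E(U)}$ measures how far $U$ is from a weak solution.

\subsection{Main objectives}

We reprove the main results of \cite{FL}, namely Theorems 3.5, 4.4 and 6.1 and the assertions of Section~5 of that paper.
\begin{itemize}
\item {\bf Well-posedness.} The rule \eqref{sel} selects exactly one solution. It is a Borel, hence almost continuous, function of the data, and it defines a semigroup (Theorem \ref{T2}, Section \ref{basic}). The same is true of a one-step rule (Theorem \ref{T3}).
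\item {\bf Weak and turbulent solutions.} An absolute entropy maximiser is a weak solution and is the only one left after Step 1. If Step 2 is needed, its outcome has a non--zero defect (Theorems \ref{T1}, \ref{T2}).
\item {\bf Vanishing defect.} For a gas of positive mass, $\cD(t) \to 0$ as $t \to \infty$ for every solution in $\cU_S[z]$. Our proof gives in addition $\cD \in L^1(0,\infty)$ (Theorem \ref{T1}).
\end{itemize}

Most of the work in \cite{FL} concerns measurability. Starting from the Hausdorff measurability proved in \cite{BFH}, the authors reach the strong topology through a Castaing representation and Hess's theorem. They then replace $\cF_E$ by its Moreau--Yosida regularisation, identify Wijsman with Mosco convergence, prove that the regularised minimiser depends continuously on the constraint set, and remove the regularisation. The later papers \cite{F1}, \cite{F2} refer to \cite{FL} on this point.

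All these steps are replaced here by Lemma \ref{Lmin}. The lemma is a form of the classical measurable minimum principle, cf.\ Brown and Purves \cite{BP} or Stroock and Varadhan \cite[Section 12.1]{SV}, and we prove it in a few lines. What makes it sufficient is that $-\cF_S$, $\cF_E$ \emph{and the norm distance to a given function} are all weakly lower semicontinuous (l.s.c.). The two selection steps and the passage to the strong topology thus become three instances of one operation.

The other ideas have known sources. Turning the defect into heat comes from \cite{FLY} and \cite{FL}. We do it by adding a constant to the specific entropy, which leads to a linear inequality. Uniqueness by strict convexity is used in \cite{FJL} and \cite{FL}, and the semigroup argument is Krylov's. Section \ref{dmv} contains the standard background that \cite{FL} quotes from \cite{BFH}, \cite{FLMS}, \cite{FLY}. We include its proofs, except for existence.

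\section{Dissipative measure--valued (DMV) solutions}
\label{dmv}

Fix $\gamma > 1$ and $\underline{s} \in \R$, and put $c_v = \frac{1}{\gamma - 1}$, $q_* = \frac{2\gamma}{\gamma+1} \in (1, \gamma)$. The states $u = (\vr, \vm, S)$ range in the convex set
$K = \{ \vr > 0,\ S \geq \underline{s} \vr \} \cup \{0\} \subset \R^{d+2}$. The pressure, the energy and the fluxes are
\[
p = \vr^\gamma \exp \Big( \frac{S}{c_v \vr} \Big), \qquad
E = \frac{|\vm|^2}{2\vr} + c_v p, \qquad
\bT = \frac{\vm \otimes \vm}{\vr} + p \mathbb{I}, \qquad
\vg = S \frac{\vm}{\vr}.
\]
All four are set to zero at $u = 0$, and $E = \infty$ outside $K$.

The energy is strictly convex on $K$. Indeed, $p_{SS} > 0$ and the Hessian of $p(\vr,S)$ has determinant $(\gamma - 1) p^2/(c_v^2 \vr^4) > 0$, while $p$ is homogeneous of degree $\gamma$ on rays from the origin. The kinetic energy is convex, and strictly so in $\vm$.

For $s = S/\vr \geq \underline{s}$ we have $(1 + s^4)^\gamma \leq C e^{s/c_v}$, that is, $\vr (1 + s^4) \leq C E^{1/\gamma}$. Hence $a = \vr(1 + s^2)$ satisfies $a \leq C E^{1/\gamma}$ and $a^2 \leq C \vr E^{1/\gamma}$. Since $\vr + |S| \leq 2a$ and $|\vm| + |\vg| \leq 2 \sqrt{aE}$, we get
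\begin{equation} \label{growth}
|u| + |\vg(u)| \leq C (1 + E(u))^{1/q_*} \quad \mbox{on } K,
\end{equation}
and $u, \vg(u) \to 0$ if $\vr \to 0$ with $E$ bounded. So the sets $\{E \leq k\}$ are compact, $E$ is l.s.c., and $\vg$ is continuous on each $\{E \leq k\}$.

\subsection{DMV solutions}

The data space is
\[
X_D = \Big\{ z = (U_0, \cE_0) \ \Big|\ U_0 = (\vr_0, \vm_0, S_0) \in L^1(\Omega; \R^{d+2}),\ \intO{E(U_0)} \leq \cE_0 < \infty \Big\}
\]
with the metric of $W^{-\ell,2}(\Omega; \R^{d+2}) \times \R$, $\ell > d$. By \eqref{growth}, convergence in $X_D$ implies weak convergence of the initial states in $L^{q_*}$. In particular, the mass $M_0 = \intO{\vr_0}$ is continuous on $X_D$. We fix a constant $0 < r \leq \min\{ \frac12, \frac{c_v}{d} \}$.

\begin{Definition}[{\bf DMV solution}] \label{Ddmv}
A DMV solution with data $z \in X_D$ is a weakly-$*$ measurable family $\mathcal{V}_{t,x}$ of probability measures on $K$, together with a positive semi-definite matrix measure
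$\mathfrak{C} \in L^\infty_{{\rm weak}-*}(0,\infty; \mathcal{M}^+(\Ov{\Omega}; \R^{d \times d}_{\rm sym}))$, such that
\begin{equation} \label{ene}
\intO{\langle \mathcal{V}_{t,x}; E \rangle} + r \tr \mathfrak{C}(t)(\Ov{\Omega}) \leq \cE_0 \quad \mbox{for a.a. } t > 0,
\end{equation}
and the barycentre $U = (\vr, \vm, S) = \YM{u}$ satisfies
\begin{align}
\int_0^\infty\!\! \intO{[\vr \partial_t \varphi + \vm \cdot \Grad \varphi]} \dt &= - \intO{\vr_0 \varphi(0)}, \label{con} \\
\int_0^\infty\!\! \intO{[\vm \cdot \partial_t \bfphi + \YM{\bT} : \Grad \bfphi]} \dt
+ \int_0^\infty\!\! \int_{\Ov{\Omega}} \Grad \bfphi : \D \mathfrak{C} \dt &= - \intO{\vm_0 \cdot \bfphi(0)}, \label{mom} \\
\int_0^\infty\!\! \intO{[S \partial_t \varphi + \YM{\vg} \cdot \Grad \varphi]} \dt &\leq - \intO{S_0 \varphi(0)} \label{ent}
\end{align}
for all test functions in $C^1_c([0,\infty) \times \Ov{\Omega})$, with $\bfphi \cdot \bm{n}|_{\partial \Omega} = 0$ in \eqref{mom} and $\varphi \geq 0$ in \eqref{ent}. We call $U$ a \emph{dissipative solution} and write $U \in \cU[z]$.
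\end{Definition}

\begin{Remark}
This is the definition of \cite{FL}, read as follows.
\begin{itemize}
\item As in \cite{BFH}, the bound $S \geq \underline{s} \vr$ is imposed on all solutions. The $L^q$ bounds used in \cite{FL} rest on it.
\item The right-hand side of \eqref{ene} is $\cE_0$, as in \cite{BFH} and \cite{F1}. In \cite{FL}, $\intO{E(U_0)}$ is printed between the two sides. Taken literally, this would keep the defect above $\cE_0 - \intO{E(U_0)}$ for all times, contrary to the theorems stated there.
\item The constant printed in \cite{FL} is $r = \min\{\frac12, \frac{d\gamma}{\gamma-1}\} = \frac12$, which is in our range if $\gamma \leq 1 + \frac2d$. For larger $\gamma$ we take it to be a misprint for $\min\{\frac12, \frac{c_v}{d}\}$, the value supplied by the existence theorem. The upper bound on $r$ is used only in Propositions \ref{Pex} and \ref{Pco}.
\end{itemize}
\end{Remark}

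Let $L^q_\omega = L^q((0,\infty) \times \Omega, \omega; \R^{d+2})$, where $\D \omega = e^{-t} \dt \dx$. The conditions of Definition \ref{Ddmv} are linear in $(\mathcal{V}, \mathfrak{C})$, so $\cU[z]$ is convex. Jensen's inequality gives $\intO{E(U)} \leq \cE_0$ for a.a.\ $t$, so $U$ is bounded in $L^\infty(0,\infty; L^{q_*})$ in terms of $\cE_0$.

If $\intO{E(U)} = \cE_0$ for a.a.\ $t$, then \eqref{ene} and strict convexity force $\mathcal{V} = \delta_U$ and $\mathfrak{C} = 0$. In this case $U$ is a \emph{weak solution} in the sense of \cite{FL}, \cite{FLY}: it satisfies the mass and momentum equations and the entropy inequality, and its total energy is constant.

\begin{Proposition}[{\bf Global existence}, {\cite[Proposition 3.8]{BFH}}] \label{Pex}
The set $\cU[z]$ is non--empty for every $z \in X_D$.
\end{Proposition}

In \cite{BFH} the energy balance reads $\intO{\YM{E}} + (\mathfrak{C}_{\rm kin} + \mathfrak{C}_{\rm int})(\Ov{\Omega}) = \cE_0$, with non--negative measures such that $\tr \mathfrak{C} = 2 \mathfrak{C}_{\rm kin} + \frac{d}{c_v} \mathfrak{C}_{\rm int}$. This implies \eqref{ene}.

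\begin{Proposition}[{\bf Compactness}] \label{Pco}
If $z_n \to z$ in $X_D$ and $U_n \in \cU[z_n]$, then a subsequence of $U_n$ converges weakly in $L^{q_*}_\omega$ to some $U \in \cU[z]$.
\end{Proposition}

\begin{proof}
By \eqref{ene}, the measures $\omega \otimes \mathcal{V}^n$ on $[0,\infty) \times \Ov{\Omega} \times \R^{d+2}$ are tight, and the stresses $\mathfrak{R}^n = \YMn{\bT} \dx + \mathfrak{C}^n$ are bounded in $L^\infty_{{\rm weak}-*}(0,\infty; \mathcal{M}(\Ov{\Omega}))$. Along a subsequence, the former converge narrowly to some $\omega \otimes \mathcal{V}$ and the latter weakly-$*$ to some $\mathfrak{R}$. As $E$ is l.s.c., $\mathcal{V}$ has finite energy and is carried by $K$.

Suppose $f : K \to \R$ is l.s.c.\ on each $\{E \leq k\}$ and $f \geq -C(1+E)^{1/q_*}$. Then $f + \ep E$, extended by $\infty$, is bounded below and l.s.c.\ on $\R^{d+2}$, since each of its sublevel sets lies in some $\{E \leq k\}$. Applying the portmanteau theorem and letting $\ep \to 0$, we obtain
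\begin{equation} \label{lsc}
\iint \varphi \YM{f} \dx \dt \leq \liminf_{n \to \infty} \iint \varphi \YMn{f} \dx \dt
\quad \mbox{for } 0 \leq \varphi \in C_c([0,\infty) \times \Ov{\Omega}).
\end{equation}
By \eqref{growth}, $f$ may be any component of $\pm u$ or $\pm \vg$. Thus $U_n \to U = \YM{u}$ weakly in $L^{q_*}_\omega$, and \eqref{con}--\eqref{ent} hold in the limit with $\mathfrak{C} = \mathfrak{R} - \YM{\bT} \dx$.

The functions $\bT \xi \cdot \xi$, $\xi \in \R^d$, and $E - r \tr \bT = (\frac12 - r) \frac{|\vm|^2}{\vr} + (c_v - rd) p$ are also allowed in \eqref{lsc}, being non--negative, continuous on $K \setminus \{0\}$ and zero at the origin. The first choice gives $\mathfrak{C} \geq 0$. The second lets us pass to the limit in \eqref{ene}, whose left-hand side is
$\intO{\YMn{E - r \tr \bT}} + r \tr \mathfrak{R}^n(t)(\Ov{\Omega})$.
\end{proof}

\subsection{Instantaneous values and concatenation}

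Extend $U \in \cU[z]$ by $U_0$ to $t < 0$, and take test functions $\psi(t) \phi(x)$ with $0 \leq \phi \in C_c^\infty(\Omega)$. Up to a null set of times, $\intO{\vr \phi}$ and $\intO{\vm \phi}$ are Lipschitz in $t$, and $\intO{S \phi}$ is the sum of a Lipschitz and a non--decreasing function. Since $U$ is bounded in $L^\infty(L^{q_*})$, the limits
\begin{equation} \label{lim}
U(t\pm) = \lim_{h \to 0+} \frac1h \int_0^h U(t \pm \sigma) \, \D \sigma \quad \mbox{weakly in } L^{q_*}(\Omega; \R^{d+2})
\end{equation}
exist for all $t \geq 0$ and equal $U(t)$ for a.a.\ $t$. Here $U(0-) = U_0$, the components $\vr$, $\vm$ do not jump, and $S(t-) \leq S(t+)$. As $E$ is convex, l.s.c.\ and increasing in $S$ on $K$, the defects $\cD_U(t\pm) = \cE_0 - \intO{E(U(t\pm))}$ satisfy
\begin{equation} \label{pm}
0 \leq \cD_U(t+) \leq \cD_U(t-).
\end{equation}
We abbreviate
\[
\cD_U(t) = \cD_U(t-), \qquad \Sigma_U(t) = \intO{S(t-)}.
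\]
Taking $\phi = 1$ shows that the mass is conserved and that the bounded function $\Sigma_U$ is non--decreasing.

\begin{Lemma}[{\bf Shift and concatenation}] \label{Lcat}
Let $U \in \cU[z]$ and $\tau \geq 0$. Then $U(\tau + \cdot) \in \cU[U(\tau-), \cE_0]$. If $V \in \cU[(\vr(\tau), \vm(\tau), S_*), \cE_0]$ with $S_* \geq S(\tau-)$, then the function $U \cup_\tau V$, equal to $U$ before $\tau$ and to $V(\cdot - \tau)$ after $\tau$, belongs to $\cU[z]$.
\end{Lemma}

\begin{proof}
The case $\tau = 0$ is immediate. Let $\tau > 0$ and $\chi_h(t) = \min\{1, (\tau - t)^+/h\}$. Test functions that are Lipschitz in $t$ are admissible by mollification. Testing \eqref{ent} with $\chi_h \varphi$ and $(1 - \chi_h) \varphi$ and letting $h \to 0$, we get, with the integrand of \eqref{ent},
\[
\int_0^\tau\!\! \intO{[\cdots]} \dt \leq \intO{\big( S(\tau-) \varphi(\tau) - S_0 \varphi(0) \big)}, \qquad
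\int_\tau^\infty\!\! \intO{[\cdots]} \dt \leq - \intO{S(\tau-) \varphi(\tau)}.
\]
The second inequality is \eqref{ent} for the shift. The first, added to \eqref{ent} for $V$, gives \eqref{ent} for $U \cup_\tau V$. The same computation, with equalities, applies to \eqref{con} and \eqref{mom}. Condition \eqref{ene} is pointwise in time.
\end{proof}

\section{Step 1 -- maximal entropy production}
\label{step1}

We treat all measurability questions at once. Let
\[
\Gamma = \{ (z, U) \mid z \in X_D,\ U \in \cU[z] \} \subset X_D \times L^{q_*}_\omega ,
\]
where $L^{q_*}_\omega$ carries its \emph{weak} topology, which is metrisable on bounded sets. Let $\pi(z,U) = z$. We call a set $A \subset \Gamma$ \emph{regular} if all its fibres $A[z] = \{ U \mid (z,U) \in A\}$, $z \in X_D$, are non--empty and weakly compact, and $\pi(A \cap C)$ is Borel for every closed subset $C$ of $\Gamma$.

The set $\Gamma$ itself is regular. Indeed, its fibres are non--empty by Proposition \ref{Pex}, and Proposition \ref{Pco} shows that they are weakly compact and that $\pi(C)$ is closed whenever $C$ is.

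Recall that the \emph{Wijsman topology} on the non--empty closed sets $B \subset L^q_\omega$ is generated by the functions $B \mapsto \dist_{L^q_\omega}(y, B)$, $y \in L^q_\omega$.

\begin{Lemma}[{\bf Measurable minimisation}] \label{Lmin}
Let $A \subset \Gamma$ be regular.
\begin{enumerate}
\item[\rm (i)] If $G : \Gamma \to \R$ is l.s.c., then the set $A_G$ with fibres $A_G[z] = \argmin_{A[z]} G(z, \cdot)$ is regular.
\item[\rm (ii)] For $1 \leq q \leq q_*$, the fibres $A[z]$ are closed and bounded in $L^q_\omega$, and $z \mapsto A[z]$ is Borel for the Wijsman topology. If all fibres are singletons, it is a Borel map into $L^q_\omega$ with the norm topology.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $G$ l.s.c.\ and $C \subset \Gamma$ closed, put
\[
v_{G,C}(z) = \min \{ G(z,U) \mid (z,U) \in A \cap C \}, \qquad \min \emptyset = \infty .
\]
Over a non--empty fibre the minimum is attained, by compactness. Therefore
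\[
\{ v_{G,C} \leq b \} = \pi \big( A \cap C \cap \{ G \leq b \} \big) \quad \mbox{for all } b \in \R,
\]
and $v_{G,C}$ is a Borel function.

(i) The fibres of $A_G$ are non--empty and weakly compact, and $\pi(A_G \cap C) = \{ v_{G,C} = v_{G,\Gamma} \}$.

(ii) As $\omega$ is finite, $A[z]$ is weakly compact in $L^q_\omega$, hence closed and bounded. For $y \in L^q_\omega$, the function $G(z,U) = \| U - y \|_{L^q_\omega}$ is convex and norm continuous in $U \in L^{q_*}_\omega$, hence l.s.c.\ on $\Gamma$. So $\dist_{L^q_\omega}(y, A[z]) = v_{G,\Gamma}(z)$ is Borel in $z$. This proves the Wijsman measurability, because distances are $1$-Lipschitz in $y$ and a countable dense set of $y$ already generates the topology. For singletons it says that the preimage of every ball is Borel, which suffices since $L^q_\omega$ is separable.
\end{proof}

The functional $\cF_S$ is linear and continuous on $L^{q_*}_\omega$. Thus the sets $\cU_S[z]$ are convex, and they are the fibres of the regular set $\Gamma_{-\cF_S}$.

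\subsection{Properties of the solutions selected in Step 1}

If $M_0 = 0$, then $\cU[z] = \{0\}$. The vacuum solves \eqref{euler} and has the constant defect $\cE_0$, so statements on the vanishing of the defect need $M_0 > 0$, as is tacitly assumed in \cite{FL}. Until Theorem \ref{T1} we suppose $M_0 > 0$, and we denote the equilibrium temperature by
\[
\ovt = \frac{\cE_0}{c_v M_0} > 0 .
\]

\begin{Lemma}[{\bf Heating}] \label{Lheat}
For every $U \in \cU[z]$ and $\tau \geq 0$ there is $W \in \cU[z]$ such that $W = U$ on $(0,\tau)$ and
\begin{equation} \label{heat}
\Sigma_W(t) \geq \Sigma_U(\tau) + \cD_U(\tau)/\ovt \quad \mbox{for all } t > \tau .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\delta = \cD_U(\tau)/\cE_0$ and $S_* = S(\tau-) + c_v \delta \vr(\tau)$. Replacing $S(\tau-)$ by $S_*$ multiplies the pressure by $e^\delta$ and leaves the kinetic energy unchanged, so
\[
\intO{E(\vr(\tau), \vm(\tau), S_*)} \leq e^\delta (1 - \delta) \cE_0 \leq \cE_0 .
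\]
The total entropy grows by $c_v \delta M_0 = \cD_U(\tau)/\ovt$. Take any $V \in \cU[(\vr(\tau), \vm(\tau), S_*), \cE_0]$ and set $W = U \cup_\tau V$.
\end{proof}

\paragraph{Decay of the defect.}
Let $U \in \cU_S[z]$. Then $\cF_S(W) \leq \cF_S(U)$, and \eqref{heat} gives
\begin{equation} \label{decay}
\cD_U(\tau) \leq \ovt \int_0^\infty e^{-t} \big( \Sigma_U(\tau + t) - \Sigma_U(\tau) \big) \dt
\leq \ovt \big( \Sigma_U(\infty) - \Sigma_U(\tau) \big).
\end{equation}
In view of \eqref{pm}, $\cD_U(\tau\pm) \to 0$ as $\tau \to \infty$. Moreover,
\[
\int_0^\infty \big(\Sigma_U(\tau + t) - \Sigma_U(\tau)\big) \, \D \tau
= \int_0^t \big(\Sigma_U(\infty) - \Sigma_U(\tau)\big) \, \D \tau
\leq t \big(\Sigma_U(\infty) - \Sigma_U(0)\big),
\]
so the first inequality in \eqref{decay} integrates to
\begin{equation} \label{L1}
\int_0^\infty \cD_U(\tau) \, \D \tau \leq \ovt \big( \Sigma_U(\infty) - \Sigma_U(0) \big) < \infty.
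\end{equation}

\paragraph{DiPerna's order.}
For $U, V \in \cU[z]$, write $U \prec V$ if $\Sigma_U(t+) \leq \Sigma_V(t+)$ for all $t \geq 0$, cf.\ \cite{DiP}. A solution $U$ is \emph{maximal} if $U \prec V$ implies $V \prec U$. It is an \emph{absolute entropy maximiser} if $V \prec U$ for all $V \in \cU[z]$.

Every $U \in \cU_S[z]$ is maximal, since $U \prec V$ and $\cF_S(V) \leq \cF_S(U)$ force $\Sigma_U = \Sigma_V$ a.e. We note that the outer inequality in \eqref{decay} holds for every maximal $U$, since otherwise $W$ would strictly dominate $U$. This recovers \cite[Proposition 3.3]{FL}.

\paragraph{Absolute maximisers.}
Let $U$ be an absolute entropy maximiser. From $W \prec U$ and \eqref{heat},
\[
\cD_U(\tau) \leq \ovt \big( \Sigma_U(\tau+) - \Sigma_U(\tau) \big).
\]
A monotone function has at most countably many jumps. Hence $\cD_U = 0$ a.e., and $U$ is a weak solution.

To see that $\cU_S[z] = \{U\}$, observe that $\cF_E(V) = \cE_0 - \int_0^\infty e^{-t} \cD_V \dt \leq \cE_0$ on $\cU[z]$. By strict convexity,
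\begin{equation} \label{mid}
\mbox{if } V^1 \neq V^2 \mbox{ lie in } \cU_S[z], \quad \mbox{then } V = \tfrac12 (V^1 + V^2) \in \cU_S[z] \ \mbox{ and } \ \cF_E(V) < \cE_0 .
\end{equation}
Now every $V \in \cU_S[z]$ is maximal and satisfies $V \prec U$, so $U \prec V$. Thus $V$ is an absolute maximiser too, and $\cF_E(V) = \cE_0$. By \eqref{mid}, $\cU_S[z]$ is a singleton, and it clearly contains $U$.

Together with Lemma \ref{Lmin}(ii) for $A = \Gamma_{-\cF_S}$, this proves the first theorem.

\begin{Theorem}[{\bf Step 1}] \label{T1}
Let $1 \leq q \leq \frac{2\gamma}{\gamma+1}$.
\begin{itemize}
\item For each $z \in X_D$, the set $\cU_S[z] \subset L^q_\omega$ is non--empty, convex, closed and bounded.
\item The map $z \in X_D \mapsto \cU_S[z]$ is Borel for the Wijsman topology of $L^q_\omega$.
\item If $M_0 > 0$, every $U \in \cU_S[z]$ satisfies $\cD_U(t\pm) \to 0$ as $t \to \infty$, as well as \eqref{decay} and \eqref{L1}.
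\item If $U \in \cU[z]$ is an absolute entropy maximiser, then $U$ is a weak solution and $\cU_S[z] = \{U\}$.
\end{itemize}
\end{Theorem}

\section{Step 2 -- turbulent solutions}

The functional $\cF_E$ is convex and, by Fatou's lemma, l.s.c.\ in the norm of $L^{q_*}_\omega$. It is therefore weakly l.s.c., and it is finite on $\Gamma$. By Lemma \ref{Lmin}(i), the set $(\Gamma_{-\cF_S})_{\cF_E}$ is regular. Its fibres are singletons, because $\cF_E$ is strictly convex and $\cU_S[z]$ is convex. Lemma \ref{Lmin}(ii) now shows that $\cU_{ES}$ is Borel.

If $\cU_S[z]$ has more than one element, then $\cF_E(\cU_{ES}(z)) < \cE_0$ by \eqref{mid}. The decay of the defect is inherited from Step 1. We have proved the second theorem.

\begin{Theorem}[{\bf Step 2}] \label{T2}
For each $z \in X_D$, the rule \eqref{sel} selects exactly one solution $U = \cU_{ES}(z)$.
\begin{itemize}
\item The map $\cU_{ES} : X_D \to L^q_\omega$ is Borel for the norm topology, $1 \leq q \leq \frac{2\gamma}{\gamma+1}$.
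\item If $M_0 > 0$, then $\cD_U(t\pm) \to 0$ as $t \to \infty$.
\item If $\cU_S[z]$ has more than one element, then $U$ is truly measure--valued, in the sense that $\cD_U > 0$ on a set of times of positive measure.
\end{itemize}
\end{Theorem}

\section{Basic properties of the selected solution}
\label{basic}

Put $\mathcal{S}_t(z) = (\cU_{ES}(z)(t-), \cE_0)$. By \eqref{pm}, $\mathcal{S}_t$ maps $X_D$ into itself, and $\mathcal{S}_0$ is the identity.

\subsection{Semigroup property}

Let $U = \cU_{ES}(z)$, $z' = \mathcal{S}_\tau(z)$ and $U' = U(\tau + \cdot)$. By Lemma \ref{Lcat}, $U' \in \cU[z']$, and $U \cup_\tau V \in \cU[z]$ for every $V \in \cU[z']$. Both functionals in \eqref{cost} satisfy
\begin{equation} \label{dpp}
\cF(U \cup_\tau V) - \cF(U) = e^{-\tau} \big( \cF(V) - \cF(U') \big).
\end{equation}
For $\cF = \cF_S$ the left-hand side is non--positive, so $U' \in \cU_S[z']$. If $V \in \cU_S[z']$ as well, both sides vanish, so $U \cup_\tau V \in \cU_S[z]$. For such $V$ and $\cF = \cF_E$, the left-hand side is non--negative. Hence $U' = \cU_{ES}(z')$, and
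\[
\mathcal{S}_{t + \tau} = \mathcal{S}_t \circ \mathcal{S}_\tau \quad \mbox{for all } t, \tau \geq 0 .
\]

\subsection{Almost continuity}

Let $\mu$ be a Borel probability measure on $X_D$, or its completion, and let $\ep > 0$. By Lusin's theorem, every Borel map from $X_D$ into a separable metric space has a continuous restriction to some closed set of $\mu$-measure greater than $1 - \ep$. By Theorem \ref{T2}, this applies to $\cU_{ES} : X_D \to L^q_\omega$.

\subsection{Instantaneous values of selected solutions}

For fixed $h > 0$, the average $\frac1h \int_0^h U(t - \sigma) \, \D \sigma \in W^{-\ell,2}$ depends continuously on $(t, z, U) \in [0,\infty) \times X_D \times L^1_\omega$, where $U = U_0$ for negative times. With $U = \cU_{ES}(z)$ it is thus a Borel function of $(t,z)$. The embedding $L^{q_*} \hookrightarrow W^{-\ell,2}$ is compact, so the limit \eqref{lim} holds in the norm of $W^{-\ell,2}$. Consequently, $(t,z) \mapsto \mathcal{S}_t(z) \in X_D$ is Borel, and each $\mathcal{S}_t$ is almost continuous in the above sense.

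\section{One-step selection process -- maximal dissipativity}

The \emph{maximal dissipative solution} of \cite{FL} is
\[
\cU_D(z) = \argmin_{\cU[z]} \big( \cF_E - \ovt \cF_S \big).
\]
Equivalently, it minimises
\[
G(z,U) = c_v M_0 \cF_E(U) - \cE_0 \cF_S(U),
\]
which makes sense for $M_0 = 0$ too. Since $M_0 \geq 0$ and $\cE_0$ are continuous in $z$ and $\cF_E \geq 0$, the function $G$ is l.s.c.\ on $\Gamma$. The minimiser is unique: $G(z, \cdot)$ is strictly convex if $M_0 > 0$, and $\cU[z] = \{0\}$ otherwise. Lemma \ref{Lmin} shows that $\cU_D$ is Borel.

The coefficients $M_0$ and $\cE_0$ do not change along a solution. So \eqref{dpp} holds for $\cF = G(z,\cdot) = G(z',\cdot)$, and the shift of a minimiser is again a minimiser. The rest of Section \ref{basic} applies unchanged, and we obtain the last result.

\begin{Theorem}[{\bf One-step selection}] \label{T3}
Each $z \in X_D$ has exactly one maximal dissipative solution. The map $\cU_D : X_D \to L^q_\omega$, $1 \leq q \leq \frac{2\gamma}{\gamma+1}$, is Borel and almost continuous. The maps $z \mapsto (\cU_D(z)(t-), \cE_0)$, $t \geq 0$, form a semigroup of Borel, almost continuous transformations of $X_D$.
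\end{Theorem}

\section{Conclusion}

Once existence and weak compactness are known, measurability of the selections in \cite{FL} needs only weak lower semicontinuity of the cost functionals. Lemma \ref{Lmin} therefore applies to any finite sequence of such functionals, which may also depend on the data, provided they are l.s.c.\ on $\Gamma$. The results on the vanishing of the defect come from \eqref{heat}: a defect $\cD$ can be exchanged at any time for the entropy $\cD/\ovt$. We do not settle DiPerna's conjecture that every maximal solution is a weak solution.

\end{document}
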